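\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{hidelinks}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cR{\mathcal{R}}
\def\cW{\mathcal{W}}
\def\epsi{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[It\^o equations with Sobolev diffusion]{On one-dimensional It\^o equations with time-dependent Sobolev diffusion: the sharp range for pathwise uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma(t,x)$ be bounded and bounded away from zero. We prove that the condition $\sigma_x\in L_q((0,T);L_p(\bR))$ guarantees pathwise uniqueness for $dX_t=\sigma(t,X_t)\,dW_t$ if and only if $1/p+1/q\le1$ and $p>1$. In particular, for every $p<2$ there is a uniformly elliptic coefficient, smooth in $x$ at every time and with $\sigma_x\in L_p((0,T)\times\bR)$, for which the equation has no strong solution from any initial point. For Sobolev regularity of order $s\in[1/2,1]$, the exact range is $1/p+1/q\le s$, $sp>1$. The positive part rests on a bound for the density of $X_t$ that holds beyond the parabolic scaling. The counterexample is self-similar and is smooth off a compact null set.
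\end{abstract}

\maketitle

\section{Introduction}

We study the scalar It\^o equation
\begin{equation}
 X_t=x_0+\int_0^t\sigma(r,X_r)\,dW_r,\qquad 0\le t\le T,        \label{eq:sde}
\end{equation}
where $\sigma$ is a Borel function and, for some $\kappa\in(0,1)$,
\begin{equation}
 \kappa\le\sigma(t,x)\le1.                                      \label{eq:ell}
\end{equation}
Under \eqref{eq:ell} alone, a weak solution exists and its law is unique. Whether it is determined by the driving noise depends on the regularity of $\sigma$ in $x$. The question addressed here is for which $p$ and $q$ the Sobolev condition
\begin{equation}
 \sigma_x\in L_q((0,T);L_p(\bR))                                \label{eq:sob}
\end{equation}
implies pathwise uniqueness.

For coefficients independent of $t$, the answer is classical. Yamada and Watanabe \cite{YW} proved pathwise uniqueness for $\sigma\in C^{1/2}$, without ellipticity. Under \eqref{eq:ell}, Nakao \cite{Nakao} showed that bounded variation suffices, so every $p\ge1$ is admissible. Le Gall \cite{LeGall} extended this to coefficients of finite quadratic variation, and Barlow \cite{Barlow} gave uniformly elliptic counterexamples in $C^\alpha$ for each $\alpha<1/2$. Le Gall's theorem permits dependence on $t$ if $|\sigma(t,x)-\sigma(t,y)|^2\le|F(x)-F(y)|$ with a single increasing function $F$. This prevents the rough part of the coefficient from moving freely in time.

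Sufficient conditions of the form \eqref{eq:sob} go back to Veretennikov \cite{Ver}, who treated $p=q=2d+2$ in dimension $d$. Zhang \cite{Zhang} obtained the range $d/p+2/q<1$ for coefficients uniformly continuous in $x$, and Krylov \cite{Krylov21,Krylov25} reached scale-invariant classes. Champagnat and Jabin \cite{CJ} gave criteria in terms of Sobolev norms weighted by the law of the solution, with only half a derivative when $d=1$. On the line, Morrey's inequality and the Yamada--Watanabe argument show that $p=q=2$ is already enough. This leaves a gap between the exponent $2$ and Nakao's exponent $1$. As far as we know, the optimal exponents have not been determined, and no uniformly elliptic scalar counterexample satisfying \eqref{eq:sob} has been given for any $p,q\ge1$.

We settle the question for all exponents, including the endpoints. Condition \eqref{eq:sob} guarantees pathwise uniqueness exactly when
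\begin{equation}
 \frac1p+\frac1q\le1,\qquad p>1.                                \label{eq:range}
\end{equation}
For $p=q$ the threshold is therefore $2$, and uniform ellipticity by itself does not lower it. We prove the corresponding statement for fractional regularity $s\in[1/2,1]$, where the critical line is $1/p+1/q=s$.

The positive part follows from a density estimate. If the $C^\alpha$ seminorm of $\sigma(t,\cdot)$ belongs to $L_{1/\alpha}(0,T)$ for some $\alpha\in(0,1)$, then the density of $X_t$ belongs to $L_1((0,T);L_\infty(\bR))$. The scale-invariant assumption would be $L_{2/\alpha}$. We freeze the coefficient, as in the parametrix method, and use conservation of mass to make the resulting integral inequality sublinear.

The counterexample explains why \eqref{eq:range} differs from the parabolic condition $1/p+2/q\le1$. The difference of two solutions is a scalar martingale, and a space-time cell of size $\lambda^2\times\lambda$ adds at most a multiple of $\lambda$ to its mean absolute value. About $1/\lambda$ such cells, of total duration about $\lambda$, are thus needed to separate the solutions. We place $O(1/\lambda)$ rescaled copies of the coefficient inside the coefficient itself, and between consecutive copies we steer the law of the solution close to an atomic measure. The copies are visited often enough that separation at one scale forces separation at the next larger scale.

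Repeated replacement on nested families of rectangles, which thin out at comparable rates in time and in space, was used by Dong and Li \cite{DL}. They showed that the one-dimensional Alexandrov--Krylov estimate can fail in $L_p$ for every $p<2$. Such a failure is necessary for a counterexample with $1<p=q<2$; see Lemma \ref{lem:criterion}. Here we must also control $\sigma_x$ and the joint law of two solutions, and our replacement is a different one. Its elementary step is the balayage of an interval, as in the embedding of Chacon and Walsh \cite{CW}.

Section \ref{sec:main} contains the statements, and Section \ref{sec:positive} the density estimate and the uniqueness theorem. The replacement is constructed in Section \ref{sec:construction} and iterated in Section \ref{sec:limit}. Section \ref{sec:kappa} concerns the role of the ellipticity constant.

\section{Main results}                                          \label{sec:main}

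Fix $T\in(0,\infty)$. For $0<s<1$ and $1\le p<\infty$, set
\[
 [f]_{s,p}=\left(\int_\bR\int_\bR\frac{|f(x)-f(y)|^p}{|x-y|^{1+sp}}\,dx\,dy\right)^{1/p}.
\]
Let $[f]_{s,\infty}$ be the $C^s$ seminorm, and let $[f]_{1,p}=\|f'\|_{L_p(\bR)}$ for $1\le p\le\infty$. We write
\[
 \sigma\in\cW^s_{p,q}\quad\text{if}\quad t\mapsto[\sigma(t,\cdot)]_{s,p}\ \text{ belongs to }L_q(0,T).
\]
Thus \eqref{eq:sob} means $\sigma\in\cW^1_{p,q}$.

A solution of \eqref{eq:sde} is a continuous adapted process on a filtered probability space carrying an $(\cF_t)$-Brownian motion $W$. It is strong if it is adapted to the completed filtration of $W$. Pathwise uniqueness means that two solutions on the same filtered space, with the same $W$ and $x_0$, coincide. For a solution $X$, we denote by $R(t)$ the $L_\infty$ norm of the density of $X_t$, with $R(t)=\infty$ if there is no bounded density. The letter $N$ denotes constants that may change from line to line.

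\begin{theorem}                                                 \label{thm:positive}
Let $s\in[1/2,1]$ and $p,q\in[1,\infty]$ satisfy
\begin{equation}
 \frac1p+\frac1q\le s,\qquad sp>1.                              \label{eq:range-s}
\end{equation}
If $\sigma\in\cW^s_{p,q}$ satisfies \eqref{eq:ell}, then for every $x_0\in\bR$ equation \eqref{eq:sde} has a strong solution, and pathwise uniqueness holds.
\end{theorem}

When $s-1/p\ge1/4$, this can also be deduced from Sobolev embeddings, the criteria of \cite{YW,LeGall,CJ}, and Krylov's estimate \eqref{eq:krylov} below. The full range uses the following bound.

\begin{theorem}                                                 \label{thm:density}
Let $0<\alpha<1$, and let $\sigma\in\cW^\alpha_{\infty,1/\alpha}$ satisfy \eqref{eq:ell}. Then every solution of \eqref{eq:sde} satisfies
\begin{equation}
 \int_0^TR(t)\,dt\le N(\kappa,\alpha)\left(\sqrt T+\int_0^T[\sigma(t,\cdot)]_{\alpha,\infty}^{1/\alpha}\,dt\right).  \label{eq:density}
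\end{equation}
\end{theorem}

Our main result shows that neither theorem can be improved.

\begin{theorem}                                                 \label{thm:main}
For every $\epsi\in(0,1)$ there are $\kappa\in(0,1)$ and a Borel function $\sigma$ satisfying \eqref{eq:ell} with the following properties.

(i) For every $t$ we have $\sigma(t,\cdot)-\kappa\in C_0^\infty(\bR)$, and $\sigma$ is smooth in $(t,x)$ off a compact null set. Moreover, $\sigma\in\cW^s_{p,q}$ for all $s\in(0,1]$ and $p,q\in[1,\infty]$ such that
\[
 s<\frac1p+\frac{1-\epsi}q\qquad\text{or}\qquad s\le\frac1p.
\]

(ii) For every $x_0\in\bR$, pathwise uniqueness fails for \eqref{eq:sde}, and there is no strong solution.

(iii) For every $x_0\in\bR$, we have $\int_0^TR(t)\,dt=\infty$.
\end{theorem}

Parts (i) and (iii), with $p=\infty$, show that the exponent $1/\alpha$ in Theorem \ref{thm:density} is optimal. If \eqref{eq:range-s} fails, then either $s\le1/p$ or $s<1/p+(1-\epsi)/q$ for small $\epsi$. Theorems \ref{thm:positive} and \ref{thm:main} therefore give a complete classification.

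\begin{corollary}
Let $s\in[1/2,1]$ and $p,q\in[1,\infty]$. Pathwise uniqueness holds for every $\sigma\in\cW^s_{p,q}$ that satisfies \eqref{eq:ell} with some $\kappa>0$ if and only if \eqref{eq:range-s} holds. The same is true for the existence of a strong solution.
\end{corollary}

In the counterexamples with $s=1$ and $p=q\uparrow2$, the constant $\kappa$ has to tend to zero. This is a consequence of the Sobolev estimate in \cite{DL}.

\begin{proposition}                                             \label{prop:kappa}
For some absolute constant $c>0$, pathwise uniqueness holds whenever \eqref{eq:ell} is satisfied and $\sigma_x\in L_p((0,T)\times\bR)$ with $p>2-c\kappa$.
\end{proposition}

We do not determine the best exponent for a fixed value of $\kappa$.

\section{The positive results}                                  \label{sec:positive}

We use three classical facts, all valid under \eqref{eq:ell}. First, \eqref{eq:sde} has a solution \cite[Theorem 2.6.1]{KrylovBook}, and the law of $X$ is unique \cite[Exercise 7.3.3]{SV}. Second, pathwise uniqueness then implies the existence of a strong solution \cite{YW}. Third, every solution satisfies Krylov's estimate \cite[Theorem 2.3.4]{KrylovBook}: for Borel $f$,
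\begin{equation}
 \bE\int_0^T|f(t,X_t)|\,dt\le N(\kappa,T)\|f\|_{L_2((0,T)\times\bR)}.   \label{eq:krylov}
\end{equation}

By \eqref{eq:krylov}, changing $\sigma$ on a null set does not change the solutions. We may thus replace $\sigma(t,x)$ with $\limsup_n n\int_x^{x+1/n}\sigma(t,y)\,dy$. After this, $\sigma(t,\cdot)$ is continuous whenever it has a continuous representative.

\subsection{Proof of Theorem \ref{thm:density}}

Write $H(t)=[\sigma(t,\cdot)]_{\alpha,\infty}$. For $\delta>0$, put
\[
 R_\delta(t)=\sup_{y\in\bR}\frac1{2\delta}\bP(|X_t-y|<\delta)\le\frac1{2\delta}.
\]
The supremum may be taken over rational $y$, so $R_\delta$ is measurable.

Fix $t\in(0,T]$ and $y\in\bR$. For $0\le r\le t$, define
\[
 v(r)=\delta^2+\int_r^t\sigma^2(u,y)\,du,\qquad
 \Gamma(r,x)=v(r)^{-1/2}\exp\left(-\frac{(x-y)^2}{2v(r)}\right).
\]
Since $\Gamma_r+\frac12\sigma^2(r,y)\Gamma_{xx}=0$ for a.e. $r$, It\^o's formula gives
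\begin{equation}
 \bE\Gamma(t,X_t)=\Gamma(0,x_0)
 +\frac12\int_0^t\bE\big[(\sigma^2(r,X_r)-\sigma^2(r,y))\Gamma_{xx}(r,X_r)\big]\,dr.  \label{eq:duhamel}
\end{equation}
The left-hand side is at least $e^{-1/2}\delta^{-1}\bP(|X_t-y|<\delta)$, and $\Gamma(0,x_0)\le\kappa^{-1}t^{-1/2}$.

Let $\ell=(\delta^2+t-r)^{1/2}$. Then $\kappa^2\ell^2\le v(r)\le\ell^2$, and hence
\[
 |\sigma^2(r,x)-\sigma^2(r,y)|\,|\Gamma_{xx}(r,x)|\le NH(r)\ell^{\alpha-3}e^{-|x-y|/\ell}.
\]
Cover $\bR$ by the open intervals of radius $\delta$ centered at the points of $y+\delta\bZ$. As $\ell\ge\delta$,
\[
 \bE e^{-|X_r-y|/\ell}\le2\delta R_\delta(r)\sum_{j\in\bZ}e^{-(|j|-1)\delta/\ell}\le N\ell R_\delta(r).
\]
This expectation is also at most one. Inserting both bounds in \eqref{eq:duhamel} and taking the supremum in $y$, we get
\begin{equation}
 R_\delta(t)\le Nt^{-1/2}+N\int_0^tH(r)\ell^{\alpha-3}\min\{1,\ell R_\delta(r)\}\,dr.   \label{eq:volterra}
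\end{equation}

We integrate \eqref{eq:volterra} in $t$ and change the order of integration. For fixed $r$ we have $dt=2\ell\,d\ell$, and for $A>0$,
\[
 \int_0^\infty\ell^{\alpha-2}\min\{1,\ell A\}\,d\ell=\frac{A^{1-\alpha}}{\alpha(1-\alpha)}.
\]
Together with Young's inequality, this yields
\[
 \int_0^TR_\delta\le N\sqrt T+N\int_0^THR_\delta^{1-\alpha}
 \le N\sqrt T+N\int_0^TH^{1/\alpha}+\frac12\int_0^TR_\delta.
\]
The last term is finite and can be absorbed. Thus \eqref{eq:density} holds for $R_\delta$, uniformly in $\delta$.

The convolution of the law of $X_t$ with the uniform law on $(-\delta,\delta)$ has density at most $R_\delta(t)$. Therefore $R(t)\le\liminf_nR_{1/n}(t)$, and Fatou's lemma gives \eqref{eq:density}. \qed

\subsection{Proof of Theorem \ref{thm:positive}}

For $s\in[1/2,1]$, consider the Borel function
\[
 g_s(t,x)=\sup_{\ell>0}\ell^{-1-s}\int_{-\ell}^{\ell}|\sigma(t,x+z)-\sigma(t,x)|\,dz.
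\]
Maximal functions of this kind are standard; see \cite{DS}. Part (ii) of the next lemma is a version of the criteria in \cite{LeGall,CJ}.

\begin{lemma}                                                   \label{lem:criterion}
(i) For $1<p\le\infty$, we have $\|g_s(t,\cdot)\|_{L_p}\le N(p)[\sigma(t,\cdot)]_{s,p}$.

(ii) Let $X$ and $Y$ solve \eqref{eq:sde} on the same filtered space, with the same $W$ and $x_0$. If
\begin{equation}
 \bE\int_0^T\big(g_s^{1/s}(t,X_t)+g_s^{1/s}(t,Y_t)\big)\,dt<\infty,    \label{eq:criterion}
\end{equation}
then $X=Y$.
\end{lemma}

\begin{proof}
The function $g_1(t,\cdot)$ is at most four times the Hardy--Littlewood maximal function of $\sigma_x(t,\cdot)$. For $s<1$ and $p<\infty$, H\"older's inequality gives
\[
 g_s^p(t,x)\le2^p\int_\bR\frac{|\sigma(t,x+z)-\sigma(t,x)|^p}{|z|^{1+sp}}\,dz.
\]
Also, $g_s(t,x)\le2[\sigma(t,\cdot)]_{s,\infty}$ for every $x$. This proves (i).

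For (ii), average the triangle inequality over the points between $x$ and $y$ to obtain
\[
 |\sigma(t,x)-\sigma(t,y)|\le|x-y|^s\big(g_s(t,x)+g_s(t,y)\big).
\]
The left-hand side is at most one and $1\le1/s\le2$. Hence
\begin{equation}
 |\sigma(t,x)-\sigma(t,y)|^2\le2|x-y|\big(g_s^{1/s}(t,x)+g_s^{1/s}(t,y)\big).   \label{eq:pointwise}
\end{equation}
Let $Z=X-Y$ and $\phi_\delta(z)=(z^2+\delta^2)^{1/2}$. By It\^o's formula and \eqref{eq:pointwise},
\[
 \bE|Z_t|\le\delta+\bE\int_0^T|Z_r|\phi_\delta''(Z_r)\big(g_s^{1/s}(r,X_r)+g_s^{1/s}(r,Y_r)\big)\,dr.
\]
We have $|z|\phi_\delta''(z)\le1$, and $|z|\phi_\delta''(z)\to0$ for every $z$ as $\delta\downarrow0$. Dominated convergence gives $\bE|Z_t|=0$.
\end{proof}

We now verify \eqref{eq:criterion} under the assumptions of Theorem \ref{thm:positive}. Put $\alpha=s-1/p>0$. Since $T$ is finite, we may decrease $q$ so that $q=1/\alpha$.

If $p=\infty$, then $q=1/s$, and \eqref{eq:criterion} follows from $g_s\le2[\sigma(t,\cdot)]_{s,\infty}$.

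If $p<\infty$, then $0<\alpha<1$, and Morrey's inequality gives $[\sigma(t,\cdot)]_{\alpha,\infty}\le N[\sigma(t,\cdot)]_{s,p}$. By Theorem \ref{thm:density}, $R\in L_1(0,T)$. Because $sp>1$,
\[
 \bE g_s^{1/s}(t,X_t)\le\big(\bE g_s^p(t,X_t)\big)^{1/(sp)}\le NR(t)^{1/(sp)}[\sigma(t,\cdot)]_{s,p}^{1/s}.
\]
As $1/(sp)+1/(sq)=1$, the right-hand side is integrable in $t$ by H\"older's inequality. The same applies to $Y$. Lemma \ref{lem:criterion} gives pathwise uniqueness, and strong existence follows. \qed

\section{Construction of the replacement}                       \label{sec:construction}

\subsection{A chain of splittings}

Let $I$ be a bounded open interval and $f$ a continuous function on $\bR$. Denote by $P_If$ the continuous function that equals $f$ outside $I$ and is affine on $I$. The operator $P_I$ preserves the class of $1$-Lipschitz functions. It is a Markov kernel: it fixes the points outside $I$, and it splits a point of $I$ between the two endpoints without changing the mean. We write $\mu P_I$ for its action on a measure $\mu$.

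\begin{lemma}                                                   \label{lem:chain}
Let $n\ge1$ be an integer and $\lambda=1/(20n)$. There are an integer $m\le800/\lambda$, open intervals $I_1,\dots,I_m\subset(-1,1)$ with endpoints in $\lambda\bZ$, and points $\gamma_j\in I_j\cap\lambda\bZ$ with $\gamma_1=0$, for which the following holds. If
\[
 \mu_0=\delta_0,\qquad\mu_j=\mu_{j-1}P_{I_j},\qquad w_j=\mu_{j-1}(\{\gamma_j\}),
\]
then
\begin{equation}
 \lambda\sum_{j=2}^mw_j\ge4,\qquad\int|x|\,\mu_m(dx)\ge\frac12.    \label{eq:gain}
\end{equation}
\end{lemma}

\begin{proof}
Let $h=1/20=n\lambda$. For $z\in h\bZ\cap(-1,1)$, a \emph{move at $z$} is the list of $n$ pairs
\[
 I=(z-h,z+i\lambda),\quad\gamma=z+(i-1)\lambda,\qquad i=1,\dots,n.
\]
Apply it to a measure supported on $h\bZ$ that has mass $w$ at $z$. Just before the $i$th splitting, all the mass in $(z-h,z+h)$ sits at $z+(i-1)\lambda$. By conservation of the mean, it equals
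\[
 \frac{wh}{h+(i-1)\lambda}\ge\frac w2.
\]
At the end of the move, the mass $w$ has been divided equally between $z-h$ and $z+h$. The measure is again supported on $h\bZ$, and its second moment has increased by $wh^2$. The move contributes at least $n\lambda w/2=10wh^2$ to the sum $\lambda\sum_jw_j$, which is ten times this increase.

Start from $\delta_0$ and always make a move at a heaviest atom in $(-1,1)$. This is the greedy toppling rule; cf. \cite{FPR}. Stop as soon as the second moment is at least $1/2$. Before that time, the $39$ points of $h\bZ\cap(-1,1)$ carry more than half of the mass. Each move therefore has $w\ge1/80$ and raises the second moment by at least $1/32000$. There are at most $16000$ moves, so $m\le16000n=800/\lambda$.

At the end, $\lambda\sum_{j=1}^mw_j\ge5$, and the first term is $\lambda<1$. The second inequality in \eqref{eq:gain} holds because $|x|\ge x^2$ on $[-1,1]$.
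\end{proof}

Note that every $\mu_j$ is supported on $\lambda\bZ$, that $m\ge4/\lambda$, and that
\begin{equation}
 (\gamma_j-\lambda,\gamma_j+\lambda)\subset I_j.                \label{eq:inside}
\end{equation}

\subsection{Realizing one splitting}

For an open interval $I\subset(-1,1)$, put
\[
 d_I(x)=\dist(x,\bR\setminus I),\qquad I^\kappa=\{d_I\ge\kappa\}.
\]
The next lemma shows that a martingale which moves slowly outside $I$, and quickly inside $I$ during a long period, nearly realizes $P_I$. Its volatility inside $I$ at other times is irrelevant. This leaves room for copies at smaller scales.

\begin{lemma}                                                   \label{lem:local}
Let $0<\kappa<1$, $t''=t'+4/\kappa$, and let $J\subset[t',t'']$ be an interval of length $1/\kappa$. Suppose that $dX_t=\beta_t\,dW_t$ on $[t',t'']$, where $X_{t'}$ is integrable, $\kappa\le\beta_t\le1$, and
\[
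 \beta_t=\kappa\ \text{ if }X_t\notin I,\qquad\beta_t=1\ \text{ if }(t,X_t)\in J\times I^\kappa.
\]
Then, with an absolute constant $N_1\ge1$, every $1$-Lipschitz function $f$ satisfies
\[
 |\bE f(X_{t''})-\bE P_If(X_{t'})|\le N_1\sqrt\kappa.
\]
\end{lemma}

\begin{proof}
All constants in this proof are absolute. We first show that if $g$ is $1$-Lipschitz on $\bR$ and concave on $I=(a,b)$, then
\begin{equation}
 \bE g(X_t)\le\bE g(X_r)+N\sqrt\kappa,\qquad t'\le r\le t\le t''.    \label{eq:concave}
\end{equation}
Extend $g|_{[a,b]}$ affinely on both sides, with slopes $g'(a+)$ and $g'(b-)$. The extension $g_0$ is concave and $1$-Lipschitz, so $\bE g_0(X_t)\le\bE g_0(X_r)$. We have $g=g_0+g_++g_-$, where $g_\pm$ are $2$-Lipschitz, $g_+=0$ on $(-\infty,b]$, and $g_-=0$ on $[a,\infty)$.

Convolve $g_+$ with a mollifier of scale $\sqrt\kappa$ supported in $(0,\sqrt\kappa)$. The result $G$ vanishes on $(-\infty,b]$ and satisfies
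\[
 |G-g_+|\le2\sqrt\kappa,\qquad|G''|\le N/\sqrt\kappa.
\]
Since $\beta=\kappa$ whenever $G''(X)\ne0$, It\^o's formula gives
\[
 |\bE G(X_t)-\bE G(X_r)|\le N\kappa^{-1/2}\kappa^2(t''-t')\le N\sqrt\kappa.
\]
The function $g_-$ is handled symmetrically, and \eqref{eq:concave} follows.

Next, $\psi(x)=(1+x^2)^{1/2}$ is convex and $1$-Lipschitz, with $\psi''\ge2^{-3/2}$ on $(-1,1)$. Let $r'<r''$ be the endpoints of $J$. By It\^o's formula,
\[
 \int_J\bP(X_r\in I^\kappa)\,dr\le N\bE\big(\psi(X_{r''})-\psi(X_{r'})\big)
 \le N\bE|X_{r''}-X_{r'}|\le N\kappa^{-1/2}.
\]
Thus $\bP(X_r\in I^\kappa)\le N\sqrt\kappa$ for some $r\in J$. As $d_I\le1$, we get $\bE d_I(X_r)\le\kappa+N\sqrt\kappa$. Applying \eqref{eq:concave} to $g=d_I$ gives $\bE d_I(X_{t''})\le N\sqrt\kappa$. Since $|f-P_If|\le2d_I$,
\[
 |\bE f(X_{t''})-\bE P_If(X_{t''})|\le N\sqrt\kappa.
\]
It remains to apply \eqref{eq:concave} to $g=\pm P_If$ between the times $t'$ and $t''$.
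\end{proof}

\subsection{The replacement and the separation estimate}

Given $\epsi\in(0,1)$, choose $\lambda=1/(20n)$ so small that $\lambda\le1/3200$ and $800\lambda^\epsi\le1$. Take $m$, $I_j$, and $\gamma_j$ from Lemma \ref{lem:chain}. Then
\begin{equation}
 4m\lambda^2\le1,\qquad m\lambda^2\le\lambda^{1-\epsi}.          \label{eq:lambda}
\end{equation}
Next define $\eta$ and $\kappa$ by
\begin{equation}
 \eta=\frac1{14m},\qquad mN_1\sqrt\kappa=\eta^2.                 \label{eq:parameters}
\end{equation}
Since $m\ge4/\lambda$, we have $\eta<\lambda$. These parameters stay fixed from now on.

Set
\[
 t_j=\frac{4j}\kappa,\qquad T_0=t_m,\qquad Q=(0,T_0)\times(-1,1),
\]
and, for $1\le j\le m$,
\[
 S_j(t,x)=(t_{j-1}+\lambda^2t,\ \gamma_j+\lambda x).
\]
By \eqref{eq:lambda}, $\lambda^2T_0\le1/\kappa$. Together with \eqref{eq:inside}, this gives
\[
 S_jQ\subset(t_{j-1},t_{j-1}+1/\kappa)\times I_j.
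\]
Choose $\chi_j\in C_0^\infty((t_{j-1}+1/\kappa,t_j)\times I_j)$ such that $0\le\chi_j\le1$ and
\[
 \chi_j=1\quad\text{on }[t_{j-1}+2/\kappa,\,t_{j-1}+3/\kappa]\times I_j^\kappa.
\]
Put $\chi=(1-\kappa)\sum_j\chi_j$.

Let $\cA$ be the class of functions $\sigma:\bR^2\to[\kappa,1]$ with $\sigma-\kappa\in C_0^\infty(Q)$. For $\sigma\in\cA$, define
\begin{equation}
 \cR\sigma=\kappa+\chi+\sum_{j=1}^m(\sigma-\kappa)\circ S_j^{-1}.    \label{eq:replacement}
\end{equation}
The terms after $\kappa$ have disjoint compact supports in $Q$, so $\cR\sigma\in\cA$. During $[t_{j-1},t_j]$, the coefficient $\cR\sigma$ first runs a small copy of $\sigma$ centered at $\gamma_j$ and then performs the splitting $P_{I_j}$.

Equations with coefficients in $\cA$ have unique strong solutions. We call a pair $(\sigma,\widetilde\sigma)\in\cA\times\cA$ \emph{separating} if, for all $x,y\in[-\eta,\eta]$, the solutions of
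\[
 dX_t=\sigma(t,X_t)\,dW_t,\quad X_0=x,\qquad
 dY_t=\widetilde\sigma(t,Y_t)\,dW_t,\quad Y_0=y,
\]
driven by the same Brownian motion, satisfy $\bE|X_{T_0}-Y_{T_0}|\ge4\eta$.

\begin{lemma}                                                   \label{lem:separation}
(i) The pair $(\cR\kappa,\kappa)$ is separating, where $\kappa$ denotes the constant function.

(ii) If $(\sigma,\widetilde\sigma)$ is separating, then so is $(\cR\sigma,\cR\widetilde\sigma)$.
\end{lemma}

\begin{proof}
Let $\sigma\in\cA$ be arbitrary, and let $X$ be the solution with coefficient $\cR\sigma$ and $X_0=x\in[-\eta,\eta]$. Lemma \ref{lem:local} applies on each $[t_{j-1},t_j]$ with $I=I_j$. Iterating it and using \eqref{eq:parameters}, we find that for $1\le j\le m$ and every $1$-Lipschitz $f$,
\begin{equation}
 |\bE f(X_{t_j})-P_{I_1}\cdots P_{I_j}f(x)|\le\eta^2.            \label{eq:iterated}
\end{equation}
The function $P_{I_1}\cdots P_{I_j}f$ is $1$-Lipschitz, and its value at zero is $\int f\,d\mu_j$. Hence
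\begin{equation}
 \left|\bE f(X_{t_j})-\int f\,d\mu_j\right|\le2\eta.             \label{eq:masses}
\end{equation}

The location of the mass is controlled more precisely. If $f$ vanishes on $\lambda\bZ$, then $P_{I_i}f$ vanishes on $\lambda\bZ\cup I_i$. Moreover, $x\in(-\lambda,\lambda)\subset I_1$. Taking $f=\dist(\cdot,\lambda\bZ)$ in \eqref{eq:iterated}, we obtain
\begin{equation}
 \bE\dist(X_{t_j},\lambda\bZ)\le\eta^2,\qquad1\le j\le m.        \label{eq:grid}
\end{equation}

(i) By \eqref{eq:gain} and \eqref{eq:masses}, $\bE|X_{T_0}|\ge1/2-2\eta$. For $Y_t=y+\kappa W_t$ with $|y|\le\eta$, \eqref{eq:parameters} gives
\[
 \bE|Y_{T_0}|\le\eta+2\sqrt{m\kappa}\le\eta+2\eta^2\le2\eta.
\]
Thus $\bE|X_{T_0}-Y_{T_0}|\ge1/2-4\eta\ge4\eta$.

(ii) Let $X$ and $Y$ have coefficients $\cR\sigma$ and $\cR\widetilde\sigma$ and start in $[-\eta,\eta]$. Put $Z=X-Y$, and assume for a contradiction that $\bE|Z_{T_0}|<4\eta$. Since $|Z|$ is a submartingale,
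\begin{equation}
 \bE|Z_t|<4\eta,\qquad0\le t\le T_0.                             \label{eq:small}
\end{equation}
For $2\le j\le m$, consider the event
\[
 A_j=\{|X_{t_{j-1}}-\gamma_j|\le\lambda\eta,\ |Y_{t_{j-1}}-\gamma_j|\le\lambda\eta\}.
\]

We first bound its probability from below. The function $f(x)=(\lambda/2-|x-\gamma_j|)_+$ is $1$-Lipschitz, and $\int f\,d\mu_{j-1}=\lambda w_j/2$. By \eqref{eq:masses} and \eqref{eq:small},
\[
 \bE\min\{f(X_{t_{j-1}}),f(Y_{t_{j-1}})\}\ge\bE f(X_{t_{j-1}})-\bE|Z_{t_{j-1}}|\ge\frac{\lambda w_j}2-6\eta.
\]
As $f\le\lambda/2$, both processes are within $\lambda/2$ of $\gamma_j$ at time $t_{j-1}$ with probability at least $w_j-12\eta/\lambda$. On that event, their distances to $\gamma_j$ equal their distances to $\lambda\bZ$. By \eqref{eq:grid}, which also holds for $Y$, each of the latter distances exceeds $\lambda\eta$ with probability at most $\eta/\lambda$. Therefore $\bP(A_j)\ge w_j-14\eta/\lambda$. From \eqref{eq:gain} and \eqref{eq:parameters},
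\begin{equation}
 \lambda\sum_{j=2}^m\bP(A_j)\ge4-14m\eta=3.                      \label{eq:visits}
\end{equation}

We now use the hypothesis. The processes
\[
 \lambda^{-1}(X_{t_{j-1}+\lambda^2t}-\gamma_j),\qquad
 \lambda^{-1}(Y_{t_{j-1}+\lambda^2t}-\gamma_j),\qquad0\le t\le T_0,
\]
solve the equations with coefficients $\sigma$ and $\widetilde\sigma$. Both are driven by the Brownian motion $\lambda^{-1}(W_{t_{j-1}+\lambda^2t}-W_{t_{j-1}})$, which is independent of $\cF_{t_{j-1}}$. On $A_j$ they start in $[-\eta,\eta]$. Since $(\sigma,\widetilde\sigma)$ is separating, the Markov property gives
\[
 \bE\big(|Z_{t_{j-1}+\lambda^2T_0}|\,\big|\,\cF_{t_{j-1}}\big)\ge4\lambda\eta\ge|Z_{t_{j-1}}|+2\lambda\eta\quad\text{on }A_j.
\]
Using the submartingale property off $A_j$ and on the rest of $[t_{j-1},t_j]$, we conclude that
\[
 \bE|Z_{t_j}|\ge\bE|Z_{t_{j-1}}|+2\lambda\eta\,\bP(A_j).
\]
Summation in $j$ and \eqref{eq:visits} give $\bE|Z_{T_0}|\ge6\eta$, which contradicts \eqref{eq:small}.
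\end{proof}

\section{The limiting coefficient and nonuniqueness}            \label{sec:limit}

We prove Theorem \ref{thm:main} on the time interval $[-1,T_0]$, with initial time $-1$. To pass to $[0,T]$, replace $\sigma(t,x)$ with $\sigma(L^2t-1,Lx)$, where $L^2=(1+T_0)/T$. This preserves all the assertions.

\subsection{Proof of Theorem \ref{thm:main} (i)}

Let $\sigma_0=\kappa$ and $\sigma_{k+1}=\cR\sigma_k$. For a word $\mathbf j=(j_1,\dots,j_k)$ with letters in $\{1,\dots,m\}$, write $|\mathbf j|=k$ and $S_{\mathbf j}=S_{j_1}\circ\dots\circ S_{j_k}$. The empty word gives the identity map. By \eqref{eq:replacement},
\[
 \sigma_k=\kappa+\sum_{|\mathbf j|<k}\chi\circ S_{\mathbf j}^{-1}.
\]
Set $K_k=\bigcup_{|\mathbf j|=k}S_{\mathbf j}\overline Q$, and let $E_k$ be the projection of $K_k$ on the time axis. These compact sets decrease with $k$. The set $E_k$ consists of $m^k$ disjoint intervals of length $\lambda^{2k}T_0$, so by \eqref{eq:lambda},
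\begin{equation}
 |E_k|\le\lambda^{(1-\epsi)k}T_0.                                \label{eq:Ek}
\end{equation}

If $|\mathbf j|=k$, then $\chi\circ S_{\mathbf j}^{-1}$ is supported in $S_{\mathbf j}Q$ and vanishes for $t\notin E_k\setminus E_{k+1}$. Consequently, at each time at most one term of the series
\begin{equation}
 \sigma=\kappa+\sum_{\mathbf j}\chi\circ S_{\mathbf j}^{-1}      \label{eq:sigma}
\end{equation}
is not identically zero in $x$. The function $\sigma$ is Borel, satisfies \eqref{eq:ell}, and has $\sigma(t,\cdot)-\kappa\in C_0^\infty(\bR)$ for every $t$. It coincides with $\sigma_k$ outside $K_k$. Hence it is smooth off the compact null set $\bigcap_kK_k$.

For $t\in E_k\setminus E_{k+1}$, scaling gives
\[
 [\sigma(t,\cdot)]_{s,p}\le\lambda^{k(1/p-s)}\sup_r[\chi(r,\cdot)]_{s,p}\le N\lambda^{k(1/p-s)}.
\]
At all other times, $\sigma(t,\cdot)$ is constant. If $s\le1/p$, the seminorm is bounded in $t$. If $q<\infty$, then \eqref{eq:Ek} gives
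\[
 \int[\sigma(t,\cdot)]_{s,p}^q\,dt\le N\sum_{k\ge0}\lambda^{k(1-\epsi+q/p-qs)},
\]
and the series converges when $s<1/p+(1-\epsi)/q$. This proves (i).

\subsection{Proof of Theorem \ref{thm:main} (ii)}

Fix $x_0\in\bR$ and a Brownian motion $W$ with $W_{-1}=0$. Let $X^k$ be the strong solution with coefficient $\sigma_k$ and $X^k_{-1}=x_0$. All the $\sigma_k$ equal $\kappa$ for $t\le0$, so $X^k_0=x_0+\kappa W_0$. By Lemma \ref{lem:separation} and induction, every pair $(\sigma_{k+1},\sigma_k)$ is separating. Conditioning at time zero, we obtain
\begin{equation}
 \bE|X^{k+1}_{T_0}-X^k_{T_0}|\ge c_0:=4\eta\,\bP(|x_0+\kappa W_0|\le\eta)>0\quad\text{for all }k.  \label{eq:apart}
\end{equation}

We pass to the limit in pairs of approximations, as in \cite{GK}. The martingales $V^k=(X^{k+1},X^k,W)$ satisfy $\bE|V^k_t-V^k_r|^4\le N|t-r|^2$ uniformly in $k$. A subsequence therefore converges in law in $C([-1,T_0];\bR^3)$. Denote the limit by $V=(X,Y,B)$.

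For $v=(x,y,w)$, let $b(t,v)=(\sigma(t,x),\sigma(t,y),1)$. Fix $r<t$, and define on the path space
\[
 M(\omega)=(\omega_t-\omega_r)\otimes(\omega_t-\omega_r)-\int_r^t(b\otimes b)(u,\omega_u)\,du.
\]
Since $\sigma$ is bounded and $\sigma(u,\cdot)$ is continuous for every $u$, the functional $M$ is continuous by dominated convergence. Let $F$ be a bounded continuous functional of the path up to time $r$. We have $\sigma_k=\sigma_{k+1}=\sigma$ at all times outside $E_k$. Thus
\[
 \bE\big[F(V^k)(V^k_t-V^k_r)\big]=0,\qquad
 \big|\bE\big[F(V^k)M(V^k)\big]\big|\le N|E_k|\sup|F|.
\]
The fourth moment bound gives uniform integrability, so we may let $k\to\infty$. It follows that $V$ is a continuous square-integrable martingale in its own filtration, with
\[
 d\langle V\rangle_t=(b\otimes b)(t,V_t)\,dt.
\]

By L\'evy's theorem, $B$ is a Brownian motion in this filtration. The martingale $X_t-x_0-\int_{-1}^t\sigma(u,X_u)\,dB_u$ has zero quadratic variation, and the same is true with $Y$ in place of $X$. Hence $X$ and $Y$ solve the equation with coefficient \eqref{eq:sigma}, with the same noise and the same initial point. By \eqref{eq:apart} and uniform integrability,
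\[
 \bE|X_{T_0}-Y_{T_0}|\ge c_0.
\]
So pathwise uniqueness fails.

The absence of a strong solution follows by a standard argument; cf. \cite{Cherny}. The noise is recovered from a solution by the formula $dB_t=\sigma(t,X_t)^{-1}\,dX_t$. Uniqueness in law therefore implies that the joint law of a solution and its noise is unique. If a strong solution $\Phi(W)$ existed, with $\Phi$ a Borel map of paths, then $(X,B)$ and $(Y,B)$ would both have the law of $(\Phi(W),W)$. This would force $X=\Phi(B)=Y$, a contradiction.

\subsection{Proof of Theorem \ref{thm:main} (iii)}

By uniqueness in law, all solutions starting from $x_0$ have the same function $R$. Part (i) gives $\sigma\in\cW^{1/2}_{2,\infty}$. For the two solutions constructed above, Lemma \ref{lem:criterion} (i) then yields
\[
 \bE\big(g_{1/2}^2(t,X_t)+g_{1/2}^2(t,Y_t)\big)\le2R(t)\|g_{1/2}(t,\cdot)\|_{L_2}^2\le NR(t).
\]
If $R$ were integrable, Lemma \ref{lem:criterion} (ii) would give $X=Y$. Hence $R$ is not integrable, and the proof of Theorem \ref{thm:main} is complete. \qed

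\section{Dependence on the ellipticity constant}                \label{sec:kappa}

\begin{proof}[Proof of Proposition \ref{prop:kappa}]
We use \cite[Theorem 2.1]{DL}. After reversing time and rescaling $t$ and $x$, it gives the following statement, with an absolute constant $c$ that we may take less than $1/2$. If $a$ is measurable, $\kappa^2/2\le a\le1/2$, and $|p-2|<c\kappa$, then
\begin{equation}
 \|u_t\|_{L_p}+\|u_{xx}\|_{L_p}\le N(\kappa,p,T)\|u_t+au_{xx}\|_{L_p}    \label{eq:DL}
\end{equation}
for all $u\in W^{1,2}_p((0,T)\times\bR)$ with $u(T,\cdot)=0$.

By Theorem \ref{thm:positive}, we may assume that $2-c\kappa<p<2$. Let $a=\sigma^2/2$, extended by $1/2$ for $t\notin[0,T]$, and let $a_n$ be mollifications of $a$ converging to it a.e. For $f\in C_0^\infty((0,T)\times\bR)$, let $u_n$ be the smooth, rapidly decaying solution of
\[
 u_{n,t}+a_nu_{n,xx}=-f,\qquad u_n(T,\cdot)=0.
\]
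For any solution $X$ of \eqref{eq:sde}, It\^o's formula gives
\begin{equation}
 \bE\int_0^Tf(t,X_t)\,dt=u_n(0,x_0)+\bE\int_0^T\big((a-a_n)u_{n,xx}\big)(t,X_t)\,dt.   \label{eq:ito-n}
\end{equation}
Since $p>3/2$, the parabolic Sobolev embedding and \eqref{eq:DL} give $|u_n(0,x_0)|\le N\|f\|_{L_p}$.

Choose $\theta>1$ with $2\theta<2+c\kappa$, and let $\theta'$ be its conjugate exponent. By H\"older's inequality and \eqref{eq:krylov}, the last term in \eqref{eq:ito-n} is bounded in absolute value by
\[
 N\|u_{n,xx}\|_{L_{2\theta}}\left(\bE\int_0^T|a-a_n|^{\theta'}(t,X_t)\,dt\right)^{1/\theta'}.
\]
The norm is bounded in $n$ by \eqref{eq:DL}. The other factor tends to zero by dominated convergence, because the occupation measure of $(t,X_t)$ is absolutely continuous. Hence
\[
 \left|\bE\int_0^Tf(t,X_t)\,dt\right|\le N\|f\|_{L_p}.
\]
The occupation measure thus has a density in $L_{p/(p-1)}$. By Lemma \ref{lem:criterion} (i), we have $g_1\in L_p((0,T)\times\bR)$. Therefore \eqref{eq:criterion} holds with $s=1$ for any two solutions, and they coincide.
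\end{proof}

\end{document}
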